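# Localization in disordered wires: evanescent states beyond the Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how evanescent states enter the localization length of a weakly disordered wire made of any number of Anderson chains. They are known to drop out of the Born approximation. We show that their effect depends on the tails of the site-energy distribution. For symmetric disorder of strength $\lambda$ with tail index $\alpha<2$, they change the leading term, of order $\lambda^\alpha$, by an amount that we find in closed form. They weaken localization for $\alpha<1$, strengthen it for $\alpha>1$, and cancel for Cauchy tails. For $2<\alpha<4$ the same expression gives the first correction to the Born result. For lighter tails we obtain the third- and fourth-order terms explicitly. These formulae give the inverse localization length when one channel propagates, and the sum of the small Lyapunov exponents in general. We also identify the limit of each exponent for $\alpha<2$, and prove that each has a complete asymptotic expansion for Gaussian or bounded disorder at almost every energy.

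## I. Introduction

Heinrichs [1] (cited below as I) studied two and three coupled Anderson chains at Fermi energies where some channels are evanescent. He expanded the conductance of a short sample to second order in Gaussian site energies, and found that the coupling between propagating (open) and evanescent (closed) channels cancels. He expected it to reappear at higher orders, and he left wires with more chains for future work.

The second-order theory has since been developed considerably. Schulz-Baldes [2] expressed the smallest Lyapunov exponent of a strip, closed channels included, through certain stationary averages. Xie, Kravtsov and Müller [3] solved the two-leg ladder and confirmed the lowest-order decoupling. Sadel and Virág [4] derived a diffusion limit in the presence of closed channels, and Ref. [5] bounds the deviation from the growing directions.

Less is known beyond that order. Derrida and Gardner [6] treated the single chain to fourth order. Derrida, Mecheri and Pichard [7] did so for matrices whose unperturbed eigenvalues have distinct moduli, which excludes open channels. The rigorous perturbation theory of Sadel and Schulz-Baldes [8] excludes closed channels. Heavy-tailed potentials have been treated in Lloyd's model [9] and for single chains [10]. Grabsch's recent exact spectrum [11] concerns a continuum wire with matrix white noise.

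Our aim is to find the first effect of closed channels for any number of chains, with controlled errors. For the sum $\Gamma$ of the open-channel exponents the outcome is as follows. The first four rows refer to symmetric disorder.

| Tail index | Leading order of $\Gamma$ | Effect of closed channels |
|---|---|---|
| $0<\alpha<1$ | $\lambda^\alpha$ | leading coefficient lowered |
| $\alpha=1$ | $\lambda$ | none at leading order |
| $1<\alpha<2$ | $\lambda^\alpha$ | leading coefficient raised |
| $2<\alpha<4$ | $\lambda^2$ | positive, of order $\lambda^\alpha$ |
| $\alpha>4$, Gaussian, bounded | $\lambda^2$ | order $\lambda^4$, or $\lambda^3$ if skewed |

Two ingredients are familiar: the renormalization of one impurity by closed channels, due to Bagwell [12], and the independent-scatterer formula for a chain [13]. The main difficulty in combining them is that unbounded site energies can resonate with the closed channels, however small $\lambda$ is.

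Section II defines the model and Sec. III develops the transfer matrix analysis. The results are given in Sec. IV and discussed in Sec. V. The longer proofs are in the Appendix.

## II. Coupled $N$-chain disordered wires

### A. Tight-binding model in the channel basis

The amplitudes $\psi_n\in\mathbb R^N$ on slice $n$ obey

$$\psi_{n+1}+\psi_{n-1}=(E-A-V_n)\psi_n,\qquad V_n=\mathrm{diag}(\varepsilon_{1n},\dots,\varepsilon_{Nn}).\tag{1}$$

The real symmetric matrix $A$ describes interchain hopping. The site energies are independent copies of $\varepsilon=\lambda v$.

Let $\phi_a$ be real orthonormal eigenvectors of $A$, with eigenvalues $\mu_a$. Define

$$z_a+z_a^{-1}=E-\mu_a,\qquad z_a=\begin{cases}e^{ik_a},\quad 0<k_a<\pi&\text{(open)},\\ \pm e^{\kappa_a},\quad \kappa_a>0&\text{(closed)}.\end{cases}\tag{2}$$

Threshold energies are excluded. There are $M\ge1$ open and $K=N-M\ge1$ closed channels.

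The Green function of the clean wire splits into closed and open parts,

$$G_{yy'}(n)=\sum_a\frac{\phi_a(y)\phi_a(y')}{z_a-z_a^{-1}}\,z_a^{-|n|}=G^c_{yy'}(n)+G^o_{yy'}(n).\tag{3}$$

Its on-site value is $G_y=g_y-ib_y$, where

$$g_y=\sum_{a\ \rm closed}\frac{\phi_a(y)^2}{z_a-z_a^{-1}},\qquad b_y=\sum_{a\ \rm open}\frac{\phi_a(y)^2}{2\sin k_a}.\tag{4}$$

Deleting the closed channels from (1) amounts to setting $G^c=0$, and hence $g_y=0$.

For one impurity on chain $y$, the transmission matrix satisfies $\det\hat t=(1-g_y\varepsilon)/(1-G_y\varepsilon)$. Thus

$$|\det\hat t|^{-2}=1+b_y^2\tilde\varepsilon^2,\qquad \tilde\varepsilon=\frac{\varepsilon}{1-g_y\varepsilon}.\tag{5}$$

### B. Conductance and localization

Let $\gamma_1\ge\dots\ge\gamma_N\ge0$ be the non-negative Lyapunov exponents of (1). The typical Landauer conductance of a sample of length $L$ decays as $e^{-2L/L_c}$, with $1/L_c=\gamma_N$ [14]. Put

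$$S_p=\gamma_1+\dots+\gamma_p,\qquad S^0=\sum_{a\ \rm closed}\kappa_a,\qquad \Gamma=S_N-S_K.\tag{6}$$

We call the last $M$ exponents open. Their sum is $\Gamma$, so $\Gamma=1/L_c$ when $M=1$.

All limits are $\lambda\to0$ at fixed $A$ and $E$. Two assumptions hold throughout.

- **(T)** Outside some bounded interval, $v$ has a density $P(v)\le\mathrm{const}\,|v|^{-1-\alpha}$, with $\alpha>0$. Gaussian and bounded laws satisfy this for every $\alpha$.
- **(R)** The distinct values of $k_a$, together with $\pi$, are rationally independent.

The statements on individual exponents use one or both of the following conditions.

- **(C)** Join chains $y$ and $y'$ whenever the projector on some open eigenspace of $A$ has a nonzero $(y,y')$ element. The chains with $b_y>0$ then form a connected graph.
- **(D)** The vector $\mathbf k$ of distinct wavenumbers obeys $|e^{i\mathbf n\cdot\mathbf k}-1|\ge c|\mathbf n|^{-\tau}$ for some $c,\tau>0$ and all integer vectors $\mathbf n\ne0$.

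Condition (C) holds whenever $M=1$, and for the periodic three-chain wire. It holds for every strip with free boundaries, because no mode vanishes on an edge chain.

The functions $k_a(E)$ of distinct open levels have distinct branch points, so they and the constants are linearly independent. Hence (R) fails at only countably many energies. Condition (D) holds at almost every energy, since almost every point of an analytic curve lying in no affine hyperplane is Diophantine [15].

## III. Transfer matrix analysis

### A. Transfer matrices

Slice $n$ acts on $(\psi_n,\psi_{n-1})$ by the symplectic matrix

$$T_n=T_0\prod_y(1+\varepsilon_{yn}X_y),\qquad X_y=q_y\ell_y.\tag{7}$$

Here $T_0$ is the clean transfer matrix, $q_y=(0,e_y)$, and $\ell_y(\psi,\psi')=\psi(y)$. Solving the clean equation gives

$$\ell_{y'}T_0^nq_y=-\sum_a\phi_a(y)\phi_a(y')\,\frac{z_a^n-z_a^{-n}}{z_a-z_a^{-1}}.\tag{8}$$

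Split $\mathbb R^{2N}=E_+\oplus E_0\oplus E_-$ into growing, propagating and decaying solutions. We use a scalar product in which the modes are orthonormal, the open ones being normalized to equal flux. Then $T_0$ rotates $E_0$. By (R), its powers on $E_0$ are dense in the torus $H$ of independent phase rotations of the open levels.

Fix $p=K+j$ with $0\le j\le M$. We follow isotropic $p$-planes, that is, planes on which the symplectic form vanishes. They are represented by $p$-vectors $\xi$. Since $X_y$ has rank one, a site acts on $\xi$ linearly in $\varepsilon$, as $1+\varepsilon\hat X_y$.

Let $\pi$ be the orthogonal projector on $e_+\wedge\Lambda^jE_0$, where $e_+$ is the unit $K$-vector of $E_+$. The operator $\hat T_0=e^{-S^0}\Lambda^pT_0$ is an isometry on the range of $\pi$. On the kernel of $\pi$ its norm is at most $e^{-\kappa}$, where $\kappa=\min\kappa_a$. Consequently

$$Z=\|\xi\|/\|\pi\xi\|\in[1,\infty]\tag{9}$$

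does not increase under $T_0$.

The set $\Omega=\{Z=1\}$ consists of the planes $e_+\wedge\omega$, with $\omega$ an isotropic $j$-plane of $E_0$. The map $\Pi:\xi\mapsto\pi\xi$ sends $\{Z<\infty\}$ onto $\Omega$ and commutes with $T_0$.

Let $X_y^0$ be the $E_0$ block of $X_y$. By (8), the $E_+$ block has trace $-g_y$. Therefore

$$\pi(1+\varepsilon\hat X_y)(e_+\wedge\omega)=(1-g_y\varepsilon)\;e_+\wedge(1+\tilde\varepsilon\hat X^0_y)\omega.\tag{10}$$

### B. Growth rates

Choose the initial plane at random, with a smooth density in $\{Z<2\}$. Almost every isotropic plane grows at the rate $S_p$, because a symplectic matrix attains its largest expansion of $p$-volumes on an isotropic plane.

Averaging the law of the plane along the wire and passing to a subsequence gives a stationary law. Under it, the mean increase of $\ln\|\xi\|$ per slice is $S_p$. Brackets denote averages over this law and over the disorder. In a term labelled $y$, the plane is taken just before site $y$ acts.

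**Lemma 1.** *Fix $0<s<\min(1,\alpha)$. At each step within a slice, $Z\to1$ in probability, and*

$$\limsup_{\lambda\to0}\lambda^{-\alpha}\,\mathrm{Prob}(Z>t)\le Ct^{-s}\qquad(t\ge2).\tag{11}$$

Every weak limit point $\nu$ of the stationary laws is therefore carried by $\Omega$. Since $\varepsilon\to0$ in probability, $\nu$ is the same at all steps and is invariant under $T_0$. It is thus invariant under $H$.

Define a complex number $w_y(\xi)$, up to conjugation, by requiring

$$\|\pi(1+\varepsilon\hat X_y)\xi\|=|1-\varepsilon w_y|\,\|\pi\xi\|$$

for all real $\varepsilon$. It satisfies $|w_y|\le CZ$. Let $\chi(Z)$ be a smooth cutoff, equal to 1 for $Z\le2$ and to 0 for $Z\ge3$.

**Lemma 2.** *With $\Phi_\lambda(w)=\langle\ln|1-\varepsilon w|\rangle$,*

$$S_p-S^0=\sum_y\langle\chi\,\Phi_\lambda(w_y)\rangle+o(\lambda^\alpha).\tag{12}$$

Both lemmas are proved in the Appendix.

### C. Reflection matrices

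The cases $p=K$ and $p=N$ determine $\Gamma$. For $p=K$, let $F_+=E_+$. For $p=N$, let $F_+$ be the complex span of all the solutions $z_a^n\phi_a$. In each case let $F_-$ be the span of the remaining modes.

A plane with $Z<\infty$ is the graph of a matrix $R:F_+\to F_-$. Moreover, $\|\pi\xi\|$ is a fixed multiple of the modulus of the $\Lambda^pF_+$ component of $\xi$. For $p=N$ this holds because an orthonormal basis of $\omega$ has $F_+$ components proportional to a unitary basis.

Write $q_\pm$ and $\ell_\pm$ for the components of $q_y$ and $\ell_y$. A site then acts by

$$R\mapsto R+\frac{\varepsilon\,(q_--Rq_+)(\ell_++\ell_-R)}{1-\varepsilon w_y},\qquad w_y=w_y^0-\rho_y,\qquad\rho_y=\ell_-Rq_+.\tag{13}$$

Here $w_y^0=g_y$ for $p=K$, and $w_y^0=G_y$ for $p=N$. The clean step is $R\mapsto T_0RT_0^{-1}$. We need two consequences.

**Monomials.** Suppose that $v$ is symmetric, or is centred with $\alpha>2$. Put $m_\lambda=\langle\min(\varepsilon^2,1)\rangle$, and let $f$ be a nonconstant monomial in the entries of $R$.

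The clean step multiplies $f$ by a number different from 1. Indeed, this number has modulus less than 1 if a closed index occurs, and (R) applies otherwise. By Taylor's formula, each site changes $\langle\chi f\rangle$ by $O(m_\lambda)$. By Lemma 1, the cutoff causes an error $O(\lambda^\alpha)$ in the clean step. Stationarity therefore gives

$$\langle\chi f\rangle=O(m_\lambda+\lambda^\alpha).\tag{14}$$

**Harmonic functions.** Let $\Psi$ be continuous on $\mathbb C$ and harmonic for $\mathrm{Im}\,w<0$. Then

$$\langle\chi\Psi(w_y)\rangle\to\Psi(w_y^0).\tag{15}$$

For $p=K$ this is immediate, since $R=0$ on $\Omega$.

For $p=N$, the matrix $R$ reduces on $\Omega$ to a unitary block between open channels. The open parts of $\ell_-$ and $q_+$ have norms whose product is $b_y$, so $|\rho_y|\le b_y$. A common rotation of all open channels belongs to $H$ and rotates the phase of $\rho_y$. Under $\nu$, the variable $w_y$ is thus uniformly distributed on circles centred at $G_y$ and contained in the closed lower half-plane. The mean value property gives (15).

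## IV. Results

### A. Power-law disorder

**Theorem 1.** *Let $v$ be symmetric, with $P(v)\sim C_0|v|^{-1-\alpha}$, $C_0>0$ and $0<\alpha<4$. Then*

$$\Gamma=\frac12\sum_y\left\langle\ln\left[1+\frac{b_y^2\varepsilon^2}{(1-g_y\varepsilon)^2}\right]\right\rangle+o(\lambda^\alpha).\tag{16}$$

*For $\alpha\ne2$ this is*

$$\boxed{\;\Gamma=\Gamma_B+\frac{\pi C_0\lambda^\alpha}{\alpha\sin(\pi\alpha/2)}\sum_y\mathrm{Re}\left[(b_y+ig_y)^\alpha-(ig_y)^\alpha\right]+o(\lambda^\alpha),\;}\tag{17}$$

*with principal powers. The Born term is $\Gamma_B=\frac12\langle\varepsilon^2\rangle\sum_yb_y^2$ for $\alpha>2$, and is absent for $\alpha<2$.*

*Proof.* By symmetry, $\Phi_\lambda(w)=\frac12\langle\ln|1-\varepsilon^2w^2|\rangle$. Locally uniformly in $w$,

$$\Phi_\lambda(w)=-\tfrac12m_\lambda\,\mathrm{Re}\,w^2+\lambda^\alpha\Psi(w)+o(\lambda^\alpha),$$

where

$$\Psi(w)=C_0\int_0^\infty\left[\ln|1-u^2w^2|+\min(u^2,1)\,\mathrm{Re}\,w^2\right]\frac{du}{u^{1+\alpha}}.$$

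Indeed, after the quadratic term is subtracted, any bounded range of $v$ contributes $O(\lambda^4)$. Outside a large such range, $P$ can be replaced by its asymptotic form with an arbitrarily small relative error.

The function $\Psi$ is continuous, and harmonic off the real axis. Insert this decomposition in (12). Apply (14) to the quadratic term and (15) to $\Psi$. Since $m_\lambda(m_\lambda+\lambda^\alpha)=o(\lambda^\alpha)$ for $\alpha<4$, we find

$$S_p-S^0=\sum_y\Phi_\lambda(w_y^0)+o(\lambda^\alpha),\qquad p=K,N.$$

The difference of the two cases is (16).

For $0<\alpha<2$ and $\mathrm{Re}\,x\ge0$, integration by parts and analytic continuation give

$$\int_0^\infty\ln|1+u^2x^2|\,\frac{du}{u^{1+\alpha}}=\frac{\pi\,\mathrm{Re}\,x^\alpha}{\alpha\sin(\pi\alpha/2)}.$$

The same identity holds for $2<\alpha<4$ once $u^2\,\mathrm{Re}\,x^2$ is subtracted from the logarithm. Taking $x=iw_y^0$ gives (17). ∎

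The direction of the effect follows from the identity, valid for $g>0$,

$$\frac{\partial}{\partial g}\,\frac{\mathrm{Re}[(b+ig)^\alpha-(ig)^\alpha]}{\sin(\pi\alpha/2)}=-\alpha(\alpha-1)\int_0^b\frac{\mathrm{Im}(x+ig)^{\alpha-2}}{\sin(\pi\alpha/2)}\,dx.\tag{18}$$

The integrand is negative for every $\alpha$ allowed in (17). For $b_y>0$, the contribution of chain $y$ therefore decreases strictly with $|g_y|$ if $\alpha<1$. It is constant if $\alpha=1$, and increases strictly if $\alpha>1$. In the marginal case $\alpha=2$, Eq. (16) gives $\Gamma\sim C_0\lambda^2\ln(1/\lambda)\sum_yb_y^2$.

To describe the individual exponents, let $X^0_{y\theta}$ be the conjugate of $X^0_y$ by $\theta\in H$. Let $Y$ be the process on $\mathrm{Sp}(2M,\mathbb R)$ with independent multiplicative jumps

$$1+\frac{u}{1-g_yu}\,X^0_{y\theta}\qquad\text{at rate}\qquad\frac{C_0\,du\,d\theta}{|u|^{1+\alpha}}\quad\text{for each }y.\tag{19}$$

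Here $d\theta$ is normalized Haar measure, and small $u$ are cut off symmetrically. Denote the $M$ largest Lyapunov exponents of $Y$ by $\Lambda_1,\dots,\Lambda_M$.

**Theorem 2.** *Under the assumptions of Theorem 1, with $\alpha<2$ and (C),*

$$\lim_{\lambda\to0}\lambda^{-\alpha}\gamma_{K+j}=\Lambda_j,\qquad\Lambda_1>\dots>\Lambda_M>0.\tag{20}$$

*For $\alpha=1$, every $\Lambda_j$ is independent of the $g_y$.*

The proof is in part 3 of the Appendix.

### B. Disorder with finite moments

We now take $\langle v\rangle=0$ and $\langle v^2\rangle=1$. For numbers $w_y$ and $D_{yy'}(n)$, define

$$\begin{aligned}W[w,D]=-\mathrm{Re}\Big\{&\sum_y\Big[\frac{\lambda^2}{2}w_y^2+\frac{\lambda^3}{3}\langle v^3\rangle w_y^3+\frac{\lambda^4}{4}(\langle v^4\rangle-3)w_y^4\Big]\\&+\frac{\lambda^4}{4}\sum_{y,y'}\sum_{n\in\mathbb Z}\big[2w_yw_{y'}D_{yy'}(n)+D_{yy'}(n)^2\big]\Big\}.\end{aligned}\tag{21}$$

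Only geometric series occur below. They are evaluated by the rule $\sum_nx^{|n|}=(1+x)/(1-x)$, also when $|x|=1$.

**Theorem 3.** *If $\alpha>4$, then, with products of Green functions taken entry by entry,*

$$\Gamma=W\big[g-ib,\;G^2\big]-W\big[g,\;G^c(G^c+2\,\mathrm{Re}\,G^o)\big]+o(\lambda^4).\tag{22}$$

*In particular,*

$$\Gamma=\frac{\lambda^2}{2}\sum_yb_y^2+\lambda^3\langle v^3\rangle\sum_yg_yb_y^2+O(\lambda^4).\tag{23}$$

*Proof.* Locally uniformly in $w$,

$$\Phi_\lambda(w)=-\mathrm{Re}\sum_{m=2}^4\frac{\lambda^m\langle v^m\rangle w^m}{m}+o(\lambda^4).$$

The logarithmic singularity is controlled by (A1) below. By (14), we may replace $w_y$ by $w_y^0$ in the cubic and quartic terms of (12). The quadratic term requires $\langle\chi\rho_y\rangle$ and $\langle\chi\rho_y^2\rangle$ to order $\lambda^2$.

Expand (13) and discard the nonconstant monomials by (14). Up to $o(\lambda^2)$, site $y'$ adds $\lambda^2w^0_{y'}q_-\ell_+$ to the mean of $R$. It adds $\lambda^2(q_-\ell_+)^{\otimes2}$ to the mean of $R^{\otimes2}$.

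The stationarity equations are diagonal in the mode basis, and their solutions are geometric sums over earlier sites:

$$\langle\chi\rho_y\rangle=-\lambda^2\sum_{\rm earlier}w^0_{y'}D_{yy'}(n)+o(\lambda^2),\qquad\langle\chi\rho_y^2\rangle=\lambda^2\sum_{\rm earlier}D_{yy'}(n)^2+o(\lambda^2).$$

Here

$$D_{yy'}(n)=-(\ell_yT_0^nq_{y',-})(\ell_{y'}T_0^{-n}q_{y,+}),\qquad n\ge0.$$

By (8), $D=G^2$ for $p=N$, and $D=G^c(G^c+2\,\mathrm{Re}\,G^o)$ for $p=K$.

The sum over $y$ and over earlier sites is half the sum over all pairs of distinct sites. Restoring the coincident terms, for which $D=(w_y^0)^2$, replaces $\langle v^4\rangle$ by $\langle v^4\rangle-3$. Hence $S_p-S^0=W[w^0,D]+o(\lambda^4)$ in both cases. ∎

**Theorem 4.** *Assume (C) and (D). For every integer $r$ with $2\le r<\alpha$, and for $1\le j\le M$,*

$$\gamma_{K+j}=\sum_{m=2}^rc_{jm}\lambda^m+o(\lambda^r),\qquad c_{12}>\dots>c_{M2}>0.\tag{24}$$

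*For Gaussian or bounded disorder this holds to all orders. The leading coefficients $c_{j2}$ are independent of the closed channels if the open levels are nondegenerate, or if $g_y$ is the same on all chains.*

Part 4 of the Appendix gives the proof, including a recursion for the coefficients.

### C. Two- and three-channel wires

Suppose that one channel is open, with wavenumber $k$ and $\phi(y)^2=1/N$, and that $g_y=g$ on all chains. Then $b_y=b=1/(2N\sin k)$. This includes the two-chain wire of I, for which $|g|=1/(4\sinh\kappa)$. It also includes the periodic three-chain wire with two closed channels, for which $|g|=1/(3\sinh\kappa)$.

For $\alpha<2$, Eq. (17) shows that the closed channels multiply the leading term of $1/L_c$ by

$$\mathrm{Re}(1+ix)^\alpha-x^\alpha\cos\frac{\pi\alpha}{2},\qquad x=\frac{|g|}{b}.\tag{25}$$

For two chains, $x=\sin k/\sinh\kappa$.

For $\alpha>4$, insert $G^o=\pm ib\,e^{-ik|n|}$ in (22). In the pair sum, the terms cubic and quartic in $G^c$ cancel. The linear terms vanish on summation over the chains, by orthogonality of the modes. What remains is

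$$\frac{\lambda^4}{2}\sum_{y,y',n}\Big\{4b^2\cos^2(kn)\,(G^c)^2+\mathrm{Re}\big[b^2(g-ib)^2e^{-2ik|n|}-\tfrac12b^4e^{-4ik|n|}\big]\Big\}.$$

Performing the sums gives

$$\frac1{L_c}=\frac{\lambda^2}{8N\sin^2k}\Big[1+2g\langle v^3\rangle\lambda+J\lambda^2\Big]+o(\lambda^4),\tag{26}$$

where

$$\begin{aligned}J={}&(\langle v^4\rangle-3)\Big(3g^2-\frac{b^2}{2}\Big)-\frac{g\cos k}{\sin^2k}\\&+\frac1{2N}\sum_{a\ \rm closed}\frac1{\sinh^2\kappa_a}\left[\coth\kappa_a+\frac{\sinh2\kappa_a}{\cosh2\kappa_a-\cos2k}\right].\end{aligned}\tag{27}$$

For $N=2$, the prefactor in (26) is Eq. (31) of I. The periodic three-chain formulae of I refer to a different ensemble, in which two chains carry identical site energies.

For three chains with free boundaries, the weights $\phi_a(y)^2$ are $(\frac14,\frac12,\frac14)$ for the outer channels and $(\frac12,0,\frac12)$ for the middle one. With one open channel, the first term of (23) reproduces Eqs. (37) and (40) of I.

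With two open channels, $\Gamma/2$ reproduces Eq. (47) of I. That expression is thus the mean of the two open exponents. By Theorem 4 it is strictly larger than the leading term of $1/L_c$.

## V. Discussion and concluding remarks

The renormalization $\varepsilon\to\tilde\varepsilon$ explains the dependence on the tails. With finite variance, scattering is dominated by site energies of order $\lambda$, for which $\tilde\varepsilon\simeq\varepsilon$. This is the decoupling found in I.

For $\alpha<2$, rare site energies of order one contribute at leading order, and their renormalization survives as $\lambda\to0$. Cauchy tails are exceptional because $1/\tilde\varepsilon=1/\varepsilon-g_y$, and this shift preserves the measure $d\varepsilon/\varepsilon^2$.

There are two independent checks. For Cauchy disorder, our value of $S_N-S^0$ is $\lambda\sum_{a\ \rm open}1/(2\sin k_a)$, as required by Lloyd's substitution $E\to E+i\lambda$ [9]. For one chain without closed channels, (26) reduces to the known fourth-order result [6].

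The effects are largest when a closed channel is near its threshold. The factor (25) then behaves as $\alpha\sin(\pi\alpha/2)\,x^{\alpha-1}$. It diverges for $1<\alpha<2$ and tends to zero for $\alpha<1$. For Gaussian disorder, (27) consists of an energy-shift term and a positive term growing as $\kappa^{-3}$. Near a threshold, the coupling to closed channels therefore shortens the localization length at this order.

Our error estimates are not uniform in $N$ or near thresholds. We have not treated resonant energies, asymmetric heavy tails, or the leading correction at $\alpha=4$. For $M\ge2$ the individual exponents are characterized by Theorems 2 and 4, but only their sum is given in closed form.

## Appendix: Estimates and individual exponents

### 1. Proof of Lemma 1

We use fractional moments, an idea taken from Aizenman and Molchanov [16]. Fix a small $\eta>0$, depending only on the clean wire and on $s$. Call a site strong if $|\varepsilon|>\eta$, and weak otherwise. For small $\lambda$, condition (T) gives

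$$\sup_{w\in\mathbb C}\left\langle\frac{(1+|\varepsilon|)^s}{|1-\varepsilon w|^s}\,;\ |\varepsilon|>\eta\right\rangle\le C_\eta\lambda^\alpha.\tag{A1}$$

To check this, it suffices to take $w$ real. The range $|1-\varepsilon w|\ge\frac12$ is controlled because $s<\alpha$. In the remaining range $(1+|\varepsilon|)^s|\varepsilon|^{-\alpha}$ is bounded, and $\int|1-\varepsilon w|^{-s}d\varepsilon/|\varepsilon|$ is bounded independently of $w$ because $s<1$.

Define a background wire by setting all strong site energies to zero. Its transfer matrices are within $O(\eta)$ of the clean ones, so the gap between the two blocks of $\hat T_0$ persists. The usual contraction argument for invariant graphs gives a projector $\pi'$ at each step. These projectors are carried into one another by the background wire, and in slice $n$ they satisfy

$$\delta:=\|\pi'-\pi\|\le C\sum_{m,y}e^{-\kappa|m-n|/2}\,|\varepsilon^{\rm bg}_{ym}|.\tag{A2}$$

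Put $\zeta=\|(1-\pi')\xi\|/\|\pi'\xi\|$. A weak site multiplies $\zeta$ by at most $1+C\eta$. The clean step multiplies it by at most $e^{-\kappa}(1+C\eta)$. At a strong site $\pi'$ is unchanged, and $\zeta$ becomes at most

$$C(1+|\varepsilon|)(1+\zeta)/|1-\varepsilon w|,$$

where $w$ is determined by $\xi$ and $\pi'$.

Condition on the set $\mathcal S$ of strong sites and on the entire background. The strong values are then independent, each conditioned on an event of probability $\beta=\mathrm{Prob}(|\varepsilon|>\eta)$. If $\beta=0$ there are no such sites.

By (A1), the conditional mean of $\zeta^s$ is bounded by a number $B$ that depends only on the earlier part of $\mathcal S$. This number starts from a constant and evolves by

$$B\mapsto\begin{cases}(1+C\eta)B&\text{at a weak site},\\ C_\eta\lambda^\alpha\beta^{-1}(1+B)&\text{at a strong site},\\ e^{-s\kappa}(1+C\eta)B&\text{at the clean step}.\end{cases}$$

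For small $\eta$ and $\lambda$, one slice thus maps $\langle B\rangle$ to at most $e^{-s\kappa/2}\langle B\rangle+C_\eta\lambda^\alpha$. After a transient, $\langle B\rangle=O(\lambda^\alpha)$.

Finally,

$$1/Z\ge1/(1+\zeta)-\delta.$$

By (A2), $\delta\le1/10$, and its conditional mean given $\mathcal S$ tends to zero uniformly in $\mathcal S$. Hence $Z\to1$ in probability.

If $Z>t\ge2$, then either $\zeta>t/6$, or both $\zeta>2/3$ and $\delta>1/(2t)$. Markov's inequality bounds the probability of the first event by $C\lambda^\alpha t^{-s}$. The probability of the second is at most

$$C\big\langle B\;\mathrm{Prob}\big(\delta>1/(2t)\mid\mathcal S\big)\big\rangle=o(\lambda^\alpha).$$

These bounds pass to the stationary law because the sets $\{Z>t\}$ are open. ∎

### 2. Proof of Lemma 2

For $t\ge4$, introduce the norm $\|\xi\|_t=\max(\|\pi\xi\|,\|\xi\|/t)$. By stationarity, $S_p-S^0$ is the sum of the mean increments of $\ln\|\xi\|_t$ under the $N$ sites and under $\hat T_0$.

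Under $\hat T_0$ the increment vanishes if $Z\le t$. Otherwise it is bounded independently of $t$. Its mean is thus $O(\mathrm{Prob}(Z>t))$.

At a site, the increment is at most $\ln(1+Ct|\varepsilon|)$ in modulus, and the mean of this bound tends to zero. By Lemma 1, planes with $Z>2$ therefore contribute $o(\lambda^\alpha)$.

For $Z\le2$, the increment at a site equals

$$\ln|1-\varepsilon w_y|+\ln^+(Z'/t),$$

where $Z'$ is the new value of $Z$. The last term vanishes at a weak site. At a strong site it is at most $(Z'/t)^s/s$, with $Z'\le C(1+|\varepsilon|)/|1-\varepsilon w_y|$. By (A1), its mean is $O(\lambda^\alpha t^{-s})$.

The indicator of $Z\le2$ may be replaced by $\chi$ with error $o(\lambda^\alpha)$, since $\Phi_\lambda\to0$ locally uniformly. Letting first $\lambda\to0$ and then $t\to\infty$ proves (12). ∎

### 3. Proof of Theorem 2

**The group generated.** Each $X^0_{y\theta}$ is the rank-one symplectic generator along $\theta q_y^0$, where $q^0_y$ is the $E_0$ component of $q_y$. These vectors span $E_0$.

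By (8), the symplectic product of two of them is, up to sign,

$$\sum_{a\ \rm open}\phi_a(y)\phi_a(y')\,\frac{\sin(\theta_a-\theta'_a)}{\sin k_a}.$$

Thus (C) implies that any two nonzero vectors in this family are linked by a chain of nonzero products.

Identify $\mathfrak{sp}(2M)$ with $\mathrm{Sym}^2E_0$. The commutator of $q^2$ and $q'^2$ is a nonzero multiple of $qq'$ whenever $q$ and $q'$ have nonzero symplectic product. Adding one linked vector at a time shows that the $X^0_{y\theta}$ generate $\mathfrak{sp}(2M)$.

Any algebraic group containing the paths of $Y$ contains its jumps, and so is the whole symplectic group. The increments of $Y$ over exponentially distributed lengths therefore generate a Zariski-dense subgroup. They also have a finite logarithmic moment.

For independent products with these two properties, the Lyapunov spectrum is simple [17]. The action on the span of isotropic $j$-vectors is irreducible, so every stationary law on isotropic $j$-planes has mean growth rate $\Lambda_1+\dots+\Lambda_j$ [18].

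**Stationarity of the limit.** Let $F$ be smooth and $H$-invariant on $\Omega$, and put $f=\chi(Z/t)\,F\circ\Pi$. The clean step changes $\langle f\rangle$ by $O(\mathrm{Prob}(Z>t))$. The mean change at site $y$, divided by $\lambda^\alpha$, converges uniformly in the plane to

$$C_0\,\mathrm{PV}\!\int\big[f\big((1+u\hat X_y)\xi\big)-f(\xi)\big]\frac{du}{|u|^{1+\alpha}}.$$

Use stationarity, pass to a limit point $\nu$, and let $t\to\infty$. By (10), (11) and the $H$-invariance of $\nu$, we get

$$\int\mathcal LF\,d\nu=0,$$

where $\mathcal L$ is the generator of $Y$ on $\Omega$. Averaging over $H$ extends this identity to all smooth $F$.

Jumps with $|u/(1-g_yu)|>1$ contribute a bounded operator to $\mathcal L$. Without them, $Y$ has moments of all orders and its semigroup preserves smooth functions. Smooth functions therefore form a core for $\mathcal L$, and the identity implies that $\nu$ is stationary for $Y$ [19].

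**Growth rate.** By (10) and (12), $\lambda^{-\alpha}(S_{K+j}-S_K)$ tends along the chosen subsequence to

$$C_0\sum_y\int d\nu(\omega)\;\mathrm{PV}\!\int\ln\Big\|\Big(1+\frac{u}{1-g_yu}\hat X^0_y\Big)\omega\Big\|\,\frac{du}{|u|^{1+\alpha}},$$

where $\|\omega\|=1$. By Dynkin's formula this is the mean growth rate of $Y$ under $\nu$. It equals $\Lambda_1+\dots+\Lambda_j$ for every limit point, which proves (20).

For $\alpha=1$, substitute $x=1/u$ in the generator. Then $g_y$ only translates $x$. The translation does not affect the principal value, because the integrand tends to zero as $|x|\to\infty$. ∎

### 4. Proof of Theorem 4

We adapt the Fokker–Planck method of Ref. [8]. For a smooth function $f$ on $\{Z<\infty\}$, let $\bar f$ be the $H$-average of its restriction to $\Omega$, composed with $\Pi$.

**The clean equation.** There is a smooth solution $U$ of

$$U\circ T_0-U=f-\bar f.\tag{A3}$$

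For the part $f-f\circ\Pi$, take $U=-\sum_{n\ge0}(f-f\circ\Pi)\circ T_0^n$. In the coordinates $(\pi\xi,(1-\pi)\xi)$ with $\|\pi\xi\|=1$, the clean step is the direct sum of a linear isometry and a linear contraction. Every derivative of the $n$th term is therefore $O(e^{-\kappa n})$ on compact sets.

For the part $f\circ\Pi-\bar f$, expand in a Fourier series along $H$ and divide each coefficient by $e^{i\mathbf n\cdot\mathbf k}-1$. By (D), the resulting series converges with all its derivatives.

**The averaged equation.** Taylor expansion of the disorder average over one slice gives

$$\langle U\circ T_n\rangle\sim(1+\lambda^2L_2+\lambda^3L_3+\cdots)(U\circ T_0),$$

with differential operators $L_m$. Likewise, the mean increment of $\ln\|\pi\xi\|$, less $S^0$, has a formal expansion $\sum_{m\ge2}\lambda^m\sigma_m$.

By (10), for $H$-invariant $F$ we have $\overline{L_2(F\circ\Pi)}=(\mathcal L_2F)\circ\Pi$, where

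$$\mathcal L_2=\sum_y\int d\theta\,\big(\tfrac12\partial_{y\theta}^2+g_y\partial_{y\theta}\big).\tag{A4}$$

Here $\partial_{y\theta}$ is the vector field of $X^0_{y\theta}$.

Diagonalizing the covariance writes (A4) as a finite sum of squares plus a drift. By part 3, the squared fields generate $\mathfrak{sp}(2M)$, whose group acts transitively on the compact connected manifold $\Omega$. For such a Hörmander operator, every smooth function has the form $\mathcal L_2F+c$, with $F$ smooth and $c$ constant (Ref. [8], Sec. 2). If the function is $H$-invariant, averaging makes $F$ invariant too.

**Recursion.** We seek smooth functions $U_m$ and constants $c_m$ such that

$$U_m\circ T_0-U_m+\sum_{l=2}^mL_l(U_{m-l}\circ T_0)=\sigma_m-c_m.\tag{A5}$$

For $m=0,1$ the right side is zero, and we start with $U_0=U_1=0$.

At order $m\ge2$, add an invariant function $F\circ\Pi$ to $U_{m-2}$. This leaves all earlier equations unchanged. Choose $F$ and $c_m$ so that the average of (A5) holds, as the preceding step allows. Then obtain $U_m$ from (A3).

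**Error.** Let $U=\sum_{m\le r}\lambda^mU_m$, cut off smoothly beyond $Z=4$. Let $\sigma$ be the exact mean increment of $\ln\|\xi\|_t$ over a slice, less $S^0$, with $t=4$. Uniformly on $\{Z\le2\}$, Taylor's formula and (T) give

$$\sigma-\big(\langle U\circ T_n\rangle-U\big)=\sum_{m=2}^rc_m\lambda^m+o(\lambda^r).$$

Both sides are bounded on the remaining set, whose probability is $O(\lambda^\alpha)=o(\lambda^r)$. The stationary average of the term in parentheses vanishes. Hence

$$S_p-S^0=\sum_{m=2}^rc_m\lambda^m+o(\lambda^r).$$

Differences between consecutive values of $p$ give the expansion (24).

**Leading coefficients.** Integrate the averaged equation for $m=2$ against a stationary law of $\mathcal L_2$. Together with (10), this identifies the $c_{j2}$ as the Lyapunov exponents of the diffusion on $\mathrm{Sp}(2M,\mathbb R)$ with generator (A4). Its noise directions generate the full Lie algebra, so these exponents are positive and distinct, as in part 3.

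Within each open level, the drift in (A4) is the phase rotation generated by the matrix

$$\sum_yg_y\,\frac{\phi_a(y)\phi_{a'}(y)}{2\sin k_a}.$$

If the open levels are nondegenerate, or if $g_y$ is constant, this rotation belongs to $H$. It is then removed by passing to a rotating frame, which leaves the exponents unchanged. ∎
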